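\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of area spectral rigidity for \\
axially symmetric symplectic billiard tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Near an ellipse, every area-isospectral family of axially symmetric convex domains is equi-affine. We give a short, self-contained proof of this theorem, which is due to Baracco, Bernardi and Nardi \cite{BBN} and to Fierobe, Sorrentino and Vig \cite{FSV}. The higher order expansions of periodic orbits used in those papers are replaced by an elementary estimate for perturbed Riemann sums. The argument also lowers the required smoothness and closeness of the boundary from $C^7$ to $C^5$.
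\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded strictly convex planar domain whose boundary has positive curvature. In the symplectic billiard of P. Albers and S. Tabachnikov \cite{AlbTab}, three points $x,y,z\in\partial\Omega$ are consecutive on a trajectory when the chord $xz$ has the direction of the tangent at $y$. With $\omega=\det$, the action of a closed trajectory $x_0,\dots,x_q=x_0$ is $\sum_{j=0}^{q-1}\omega(x_j,x_{j+1})$; for a convex polygon this is twice the area. The area spectrum $\mathcal A(\Omega)$ consists of the positive integer multiples of these actions and of the area of $\Omega$. Affinities of determinant one preserve it, and the rigidity problem asks whether any other deformation does.

\medskip
\noindent\textbf{DEFINITION.} A family of domains $(\Omega_\tau)_{|\tau|\le1}$ is
\begin{itemize}
\item area-isospectral if the set $\mathcal A(\Omega_\tau)$ does not depend on $\tau$;
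\item equi-affine if any two of its members differ by a map $x\mapsto Bx+b$ with $B\in SL(2,\R)$, $b\in\R^2$.
\end{itemize}

\noindent We prove the following statement, whose hypotheses are made precise in Definition \ref{class}.

\medskip
\noindent\textbf{THEOREM.} Let $\mathcal M_\delta$ be the class of axially symmetric strictly convex domains with $C^5$ boundary and positive curvature, whose normalized affine curvature is $\delta$-close in $C^1$ to that of an ellipse. There exists $\delta>0$ such that every area-isospectral $C^1$ family $(\Omega_\tau)_{|\tau|\le1}$ in $\mathcal M_\delta$ is equi-affine.

\medskip
For domains which are $C^7$-close to an ellipse, this is the main theorem of L. Baracco, O. Bernardi and A. Nardi \cite{BBN}, obtained independently by C. Fierobe, A. Sorrentino and A. Vig \cite{FSV}. Both papers adapt the method created for Birkhoff billiards by J. De Simoi, V. Kaloshin and Q. Wei \cite{DS}. The velocity of the deformation is described by an even function $u$, and each symmetric inscribed $q$-gon of maximal area yields a relation
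\begin{equation}\label{relation}
\sum_{j=0}^{q-1}w_j\,u(s_j)=0,
\end{equation}
where the $s_j$ are the affine parameters of the vertices and the $w_j$ are geometric weights. We keep this reduction.

The difficulty is to deduce from \eqref{relation} that $u=0$. In \cite{BBN} and \cite{FSV}, the Fourier coefficients $a_m$ of $u$ are measured by $\sup_m m^t|a_m|$, with $t=4$ and $3<t<4$ respectively. Every term of \eqref{relation} larger than $q^{-t}$ must then be identified. In \cite{BBN}, for instance, one refines the asymptotics of \cite{BaBeNa} to compute the corrections to nodes and weights, expands these corrections in Fourier series, bounds the resulting double sums, and shows separately that a functional of order $q^{-2}$ vanishes.

All these steps can be omitted if one takes $t=7/4$. We only need to know that, up to errors $O(\delta q^{-2})$, the nodes are equally spaced and the rescaled weights equal $1$. Moving the nodes to their equally spaced positions changes $\sum_j u(s_j)$ by at most $\int_E|u'|$, where the set $E$ has measure $O(\delta/q)$. The Cauchy--Schwarz inequality bounds this integral by exactly the power of $q$ which is required. This is the new step. The rough information on the orbits, in turn, comes from comparing the equation $f''=-kf$ with $f''=-f$. No lemma of the papers above is assumed, and the only tool beyond elementary analysis is Sard's theorem in dimension two.

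The sections follow the order of \cite{BBN}. Sections \ref{S2} and \ref{S3} contain the reduction to \eqref{relation}; their ideas are from \cite{DS}, as adapted in \cite{BBN,FSV}. Section \ref{S4} estimates nodes and weights. Section \ref{S5} proves that $u=0$, which settles the families considered in \cite{BBN}. There, as in \cite{DS,FSV}, the axis of symmetry is taken to move smoothly with $\tau$; the last subsection shows that this need not be assumed.

\section{Preliminaries and statement of the result}\label{S2}

All domains are bounded and strictly convex, with $C^5$ boundary of curvature $\kappa>0$. Put $\T=\R/2\pi\Z$. An \emph{affine parametrization} is a counterclockwise parametrization $\gamma:\T\to\partial\Omega$ for which $c=\omega(\gamma',\gamma'')$ is a positive constant. Its parameter is proportional to the affine arc length $\int\kappa^{1/3}$, so $\gamma$ is of class $C^4$ and is unique up to a shift of the parameter. Since $\omega(\gamma',\gamma''')=0$, we have
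\begin{equation}\label{ode}
\gamma'''=-k\gamma',\qquad k=\omega(\gamma'',\gamma''')/c\in C^1(\T).
\end{equation}
We call $k$ the (normalized) affine curvature. Ellipses have $k\equiv1$. By uniqueness for the equation \eqref{ode}, two parametrized curves have the same $k$ if and only if they differ by an affinity.

By \emph{axial symmetry} we mean invariance under an affine reflection $R$, orthogonal or not. In this case $R\gamma(-s)$ is again an affine parametrization, so there is $\sigma\in\T$ with
$$R\gamma(\sigma+s)=\gamma(\sigma-s)\qquad\forall s\in\T.$$
A parameter $\sigma$ satisfying this identity for some affine reflection is called \emph{marked}. Equivalently, $k(\sigma+\cdot)$ is even.

\begin{definition}\label{class}
$\mathcal M_\delta$ is the set of axially symmetric domains with $|k-1|\le\delta$ and $|k'|\le\delta$ on $\T$. A family $(\Omega_\tau)$ is $C^1$ if it has affine parametrizations such that $\tau\mapsto\gamma(\tau,\cdot)$ is a $C^1$ curve in $C^3(\T,\R^2)$.
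\end{definition}

\begin{remark}
By \eqref{ode}, $\mathcal M_\delta$ contains every axially symmetric domain whose affine parametrization is close enough in $C^4$ to that of a given ellipse. In particular, for small $\delta'$ it contains the class $\mathcal{AS}^6_{\delta'}$ of \cite{BBN}, which is defined by closeness in $C^6$.
\end{remark}

We describe the boundary in the frame $\gamma'(s),\gamma''(s)$:
\begin{equation}\label{frame}
\gamma(s+x)=\gamma(s)+X_s(x)\,\gamma'(s)+Y_s(x)\,\gamma''(s).
\end{equation}
Thus $cY_s(x)=\omega(\gamma'(s),\gamma(s+x)-\gamma(s))$, which is positive for $0<x<2\pi$. Let $s^*\in(s,s+2\pi)$ be the parameter at which the tangent is parallel to $\gamma'(s)$. Then $Y_s'>0$ on $(0,s^*-s)$ and $Y_s'<0$ on $(s^*-s,2\pi)$.

Given a sequence $(s_j)$, we always write $\lambda_j=s_j-s_{j-1}$. The sequence is an orbit if, for all $j$, we have $s_j<s_{j+1}<s_j^*$ and $\gamma(s_{j+1})-\gamma(s_{j-1})=w_j\gamma'(s_j)$ for some number $w_j$. By \eqref{frame}, the last condition reads
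\begin{equation}\label{law}
Y_{s_j}(\lambda_{j+1})=Y_{s_j}(-\lambda_j),\qquad w_j=X_{s_j}(\lambda_{j+1})-X_{s_j}(-\lambda_j).
\end{equation}
(The limiting orbits with $s_{j+1}=s_j$ or $s_{j+1}=s_j^*$ have zero action and play no role.) The action of an arbitrary inscribed $q$-gon $\mathbf s$ and its partial derivatives are, with indices modulo $q$,
\begin{equation}\label{action}
\omega_q(\mathbf s)=\sum_{j=0}^{q-1}\omega(\gamma(s_j),\gamma(s_{j+1})),\qquad
\partial_j\omega_q=c\,\big[Y_{s_j}(\lambda_{j+1})-Y_{s_j}(-\lambda_j)\big].
\end{equation}
The next two lemmas are the analogues of Lemmas 4.1 and 4.3 of \cite{DS}.

\begin{lemma}\label{sard}
The set $\mathcal A(\Omega)$ is Lebesgue null. Hence every continuous function from an interval to $\mathcal A(\Omega)$ is constant.
\end{lemma}

\begin{proof}
By \eqref{law} and the implicit function theorem, each term of an orbit is a $C^2$ function of $(s_0,s_1)$. So $\omega_q(s_0,\dots,s_{q-1})$ becomes a $C^2$ function of two variables, and by \eqref{action} the $q$-periodic orbits are critical points of it. By Sard's theorem, the critical values of a real $C^2$ function of two variables form a null set. Now take the union over $q$ and over integer multiples.
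\end{proof}

For $q\ge3$, let $K_q$ be the compact set of nondecreasing real sequences $(s_j)_{j\in\Z}$ such that $s_{j+q}=s_j+2\pi$ and $s_{-j}=-s_j$.

\begin{lemma}\label{max}
If $0$ is a marked parameter, every maximum point of $\omega_q$ on $K_q$ is an orbit.
\end{lemma}

\begin{proof}
By symmetry, $\partial_{-j}\omega_q=-\partial_j\omega_q$ on $K_q$. In particular $\partial_j\omega_q=0$ when $q$ divides $2j$. For any other $j$, adding $h$ to $s_j$ and $-h$ to $s_{-j}$ (indices modulo $q$) changes the action by $2h\,\partial_j\omega_q+o(h)$.

At a maximum point the action is positive, so all $\lambda_j<2\pi$. If some gap vanishes, choose $j$ with $\lambda_j=0<\lambda_{j+1}$. Then $\partial_j\omega_q>0$ by \eqref{action}, and the variation with small $h>0$ stays in $K_q$ and increases the action, which is impossible. Hence all gaps are positive, both signs of $h$ are allowed, and $\partial_j\omega_q=0$ for all $j$. This gives \eqref{law}. Finally, $Y_{s_j}$ takes the same value at the two points $\lambda_{j+1}<2\pi-\lambda_j$ of $(0,2\pi)$, so $s_{j+1}<s_j^*$.
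\end{proof}

\section{Normalization and infinitesimal deformation function}\label{S3}

A \emph{marked family} is given by affine parametrizations $\gamma(\tau,\cdot)$, with $\tau$ in a compact interval, such that $\gamma$ is $C^1$ in $(\tau,s)$, $\partial_\tau\gamma$ is $C^2$ in $s$, and $s=0$ is marked for every $\tau$. This includes the setting of \cite{BBN}, so the next statement contains Theorem 3.1 of that paper.

\begin{theorem}\label{marked}
There exists $\delta>0$ such that every area-isospectral marked family in $\mathcal M_\delta$ is equi-affine.
\end{theorem}

The reflection of $\Omega_\tau$ fixes the points $\gamma(\tau,0)$, $\gamma(\tau,\pi)$ and reverses the vector $\gamma(\tau,\pi/2)-\gamma(\tau,-\pi/2)$. Exactly one affinity of determinant one sends these points to $(1,0)$, $(-1,0)$ and makes this vector vertical, and it is $C^1$ in $\tau$. After applying it, we call the family \emph{normalized}. The first component of $\gamma$ is now even in $s$ and the second is odd. Therefore the infinitesimal deformation function
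$$u_\tau(s)=\omega(\partial_\tau\gamma(\tau,s),\partial_s\gamma(\tau,s))$$
is even and $C^2$ in $s$, and
\begin{equation}\label{ends}
u_\tau(0)=u_\tau(\pi)=0.
\end{equation}

\begin{proposition}\label{variation}
Consider a normalized area-isospectral family and an interior value of $\tau$. For every $q\ge3$ there is an orbit $\mathbf s\in K_q$ of $\Omega_\tau$ such that $\sum_{j=0}^{q-1}w_j\,u_\tau(s_j)=0$.
\end{proposition}

\begin{proof}
Write $\omega_q(\tau';\cdot)$ for the action in $\Omega_{\tau'}$. Its maximum on $K_q$ is continuous in $\tau'$, hence constant by Lemmas \ref{max} and \ref{sard}. Let $\mathbf s$ be a maximum point for $\Omega_\tau$. Then $\tau'\mapsto\omega_q(\tau';\mathbf s)$ is largest at $\tau'=\tau$, so
\[
0=\partial_\tau\omega_q(\tau;\mathbf s)
=\sum_{j=0}^{q-1}\omega\big(\partial_\tau\gamma(\tau,s_j),\gamma(\tau,s_{j+1})-\gamma(\tau,s_{j-1})\big)
=\sum_{j=0}^{q-1}w_j\,u_\tau(s_j).\qedhere
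\]
\end{proof}

\section{Preliminary results in affine differential geometry}\label{S4}

In this section we fix one domain in $\mathcal M_\delta$, with $\delta\le1$. All constants implied by $O(\cdot)$ are absolute.

\begin{lemma}\label{compare}
For all $s$, all $|x|\le2\pi$ and all $0\le\lambda\le2\pi$,
\begin{gather}
X_s(x)=\sin x+O(\delta|x|^3),\qquad Y_s'(x)=\sin x+O(\delta|x|^3),\qquad Y_s(x)=1-\cos x+O(\delta x^4),\label{circle}\\
Y_s(\lambda)-Y_{s+\lambda}(-\lambda)=O(\delta\lambda^5).\label{reverse}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $f''=-af$ and $g''=-bg$, where $|a|\le2$, and that $f,g$ have the same initial data at $0$. Then $(f-g)''+a(f-g)=(b-a)g$, with zero initial data. The kernel in the variation of constants formula for this equation is $O(|x-y|)$ for $|x-y|\le 2\pi$, by Gronwall's inequality. Hence
\begin{equation}\label{duhamel}
f(x)-g(x)=O\big(x^2\sup|(a-b)g|\big),
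\end{equation}
the supremum being taken between $0$ and $x$.

By \eqref{ode} and \eqref{frame}, $X_s'$ and $Y_s'$ solve $f''=-k(s+x)f$ with the initial data of $\cos x$ and $\sin x$ respectively. Applying \eqref{duhamel} with $b=1$ and integrating, we get \eqref{circle}.

Next take $f(x)=Y_s'(x)$ and $g(x)=-Y_{s+\lambda}'(-x)$ on $[0,\lambda]$. Here $a(x)=k(s+x)$ and $b(x)=k(s+\lambda-x)$, so $|a-b|\le\delta\lambda$, while $g=O(\lambda)$ by \eqref{circle}. Thus $f-g=O(\delta\lambda^4)$, and integration over $[0,\lambda]$ gives \eqref{reverse}.
\end{proof}

The following is all we need about the dynamics. It is the leading term of the expansions in \cite{BaBeNa,BBN,FSV}.

\begin{lemma}\label{spacing}
If $\delta$ is smaller than an absolute constant, then for every $q\ge3$, every orbit in $K_q$ and every $0\le j<q$,
$$s_j=\frac{2\pi j}{q}+O\Big(\frac{\delta}{q^2}\Big),\qquad \frac{w_j}{2\sin(2\pi/q)}=1+O\Big(\frac{\delta}{q^2}\Big).$$
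\end{lemma}

\begin{proof}
Let $\mu\le2\pi/q\le\Lambda$ be the smallest and the largest of the gaps $\lambda_j$. Put $p_j=Y_{s_j}(-\lambda_j)=Y_{s_j}(\lambda_{j+1})$. By \eqref{reverse}, $p_{j-1}-p_j=O(\delta\lambda_j^5)$. Since the gaps in a period add up to $2\pi$, any two of the $p_j$ differ by $O(\delta\Lambda^4)$. By \eqref{circle}, $p_j=1-\cos\lambda_j+O(\delta\Lambda^4)$. Therefore
\begin{equation}\label{cos}
2\sin\frac{\Lambda+\mu}{2}\,\sin\frac{\Lambda-\mu}{2}=\cos\mu-\cos\Lambda=O(\delta\Lambda^4).
\end{equation}
For small $\delta$, \eqref{circle} gives $Y_s'(3\pi/2)<0$, so $s^*-s<3\pi/2$ for all $s$, and $\Lambda<3\pi/2$. Moreover $\Lambda+2\mu\le2\pi$, because $q\ge3$. So both angles on the left of \eqref{cos} lie in $[0,7\pi/8]$, where $\sin x$ is comparable to $x$. It follows that
$$\Lambda-\mu=O(\delta\Lambda^3).$$
For small $\delta$ this forces $\Lambda\le2\mu\le4\pi/q$, and then $\lambda_j=2\pi/q+O(\delta q^{-3})$. Summing from $s_0=0$ gives the first claim. By \eqref{law} and \eqref{circle}, $w_j=2\sin(2\pi/q)+O(\delta q^{-3})$, and the second claim follows from $\sin(2\pi/q)\ge2/q$.
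\end{proof}

\section{Proof of the main theorem}\label{S5}

We begin with a special case of the weak-type Hausdorff--Young inequality, with its standard proof.

\begin{lemma}\label{small}
Let $u(s)=\sum_{m\ge1}a_m\cos ms$ be of class $C^1$, with $|a_m|\le Mm^{-7/4}$. If $E\subset\T$ has measure at most $\eta\in(0,1]$, then
$$\int_E|u'|\le8M\eta^{3/4}.$$
\end{lemma}

\begin{proof}
Choose an integer $N$ with $1/\eta\le N\le2/\eta$. Write $u'=f+g$, where $f$ collects the frequencies $m\le N$. Then
$$\|f\|_\infty\le M\sum_{m\le N}m^{-3/4}\le4MN^{1/4},\qquad
\|g\|_{L^2}^2\le\pi M^2\sum_{m>N}m^{-3/2}\le2\pi M^2N^{-1/2}.$$
By Cauchy--Schwarz, $\int_E|u'|\le\eta\|f\|_\infty+\eta^{1/2}\|g\|_{L^2}\le(4\cdot2^{1/4}+\sqrt{2\pi})M\eta^{3/4}\le 8M\eta^{3/4}$.
\end{proof}

The next proposition is the core of the proof. For exact Riemann sums it is classical (see the introduction of \cite{CC}). The last step of its proof is the one used in \cite{BBN}, with a different exponent. Comparing sampled values with an integral of the derivative over disjoint arcs is a device familiar from P. X. Gallagher's proof of the large sieve inequality \cite{Gal}.

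\begin{proposition}\label{riemann}
Let $\varepsilon=10^{-4}$ and let $u\in C^2(\T)$ be even. Suppose that for every $q\ge1$ there are real numbers $s_j,v_j$ $(0\le j<q)$, depending on $q$, such that
$$\Big|s_j-\frac{2\pi j}{q}\Big|\le\frac{\varepsilon}{q^2},\qquad|v_j-1|\le\frac{\varepsilon}{q^2},\qquad\sum_{j=0}^{q-1}v_j\,u(s_j)=0.$$
Then $u\equiv0$.
\end{proposition}

\begin{proof}
Write $u(s)=\sum_{m\ge0}a_m\cos ms$. Since $u$ is $C^2$, the number $M=\sup_{m\ge1}m^{7/4}|a_m|$ is finite. By convexity of $x^{-7/4}$,
$$\theta:=\sum_{n\ge2}n^{-7/4}\le\int_{3/2}^\infty x^{-7/4}\,dx=\Big(\frac{2048}{2187}\Big)^{1/4}<0.99.$$
Consider the Riemann sums
\begin{equation}\label{alias}
S_q:=\frac1q\sum_{j=0}^{q-1}u\Big(\frac{2\pi j}{q}\Big)=a_0+a_q+a_{2q}+\cdots.
\end{equation}
The arcs from $2\pi j/q$ to $s_j$ are disjoint, and their union $E_q$ has measure at most $\varepsilon/q$. By hypothesis,
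\begin{equation}\label{key}
|S_q|=\frac1q\bigg|\sum_{j=0}^{q-1}\Big[u\Big(\frac{2\pi j}{q}\Big)-u(s_j)\Big]+\sum_{j=0}^{q-1}(1-v_j)u(s_j)\bigg|
\le\frac1q\int_{E_q}|u'|+\frac{\varepsilon}{q^2}\|u\|_\infty.
\end{equation}
Letting $q\to\infty$ we find $a_0=0$, and so $\|u\|_\infty\le(1+\theta)M\le2M$. Now Lemma \ref{small} turns \eqref{key} into
$$|S_q|\le(8\varepsilon^{3/4}+2\varepsilon)Mq^{-7/4}\le0.01\,Mq^{-7/4}.$$
Returning to \eqref{alias}, for every $q\ge1$ we obtain
$$|a_q|\le|S_q|+\sum_{n\ge2}|a_{nq}|\le(0.01+\theta)Mq^{-7/4}.$$
Thus $M\le(0.01+\theta)M$, which forces $M=0$.
\end{proof}

\subsection{Proof of Theorem \ref{marked}}

Fix $\delta$ so small that Lemma \ref{spacing} holds with both errors at most $10^{-4}q^{-2}$. Normalize the family and take an interior value of $\tau$. Then $u_\tau$ satisfies the hypothesis of Proposition \ref{riemann}. For $q=1,2$ this follows from \eqref{ends}, with $s_j=2\pi j/q$ and $v_j=1$. For $q\ge3$ it follows from Proposition \ref{variation} and Lemma \ref{spacing}, with $v_j=w_j/(2\sin(2\pi/q))$. Hence $u_\tau\equiv0$, and by continuity this holds for all $\tau$.

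Consequently $\partial_\tau\gamma=\alpha\,\partial_s\gamma$ for a bounded continuous function $\alpha(\tau,s)$. By Peano's theorem, through each point $(\tau,s)$ passes a solution of $ds/d\tau=-\alpha$ defined on the whole interval, and $\gamma$ is constant along it. So each point of one boundary lies on all the others. The normalized family is therefore constant, and the original one is equi-affine. \qed

\subsection{Families with arbitrary axes}

It remains to deduce the Theorem of the Introduction, in which nothing is assumed on how the axis depends on $\tau$. Let $(\Omega_\tau)_{|\tau|\le1}$ be an area-isospectral $C^1$ family in $\mathcal M_\delta$, with $\delta$ as above. Its affine curvatures $k_\tau$ form a $C^1$ curve in $C^0(\T)$.

We claim that every open interval $J\subset[-1,1]$ has a subinterval on which a marked parameter $\sigma(\tau)$ can be chosen of class $C^1$. If $k_\tau$ is a constant function for each $\tau\in J$, take $\sigma=0$. Otherwise, after shrinking $J$, there is $m\ge1$ such that $z(\tau)=\int_\T k_\tau(s)e^{ims}ds$ does not vanish on $J$. If $k_\tau(\sigma+\cdot)$ is even, then $e^{-im\sigma}z(\tau)$ is real. So every marked parameter is the value of one of the $C^1$ functions
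$$\sigma_l(\tau)=\frac{\arg z(\tau)+l\pi}{m},\qquad0\le l<2m.$$
The finitely many closed subsets of $J$ on which $k_\tau(\sigma_l(\tau)+\cdot)$ is even cover $J$. One of them contains an interval, which proves the claim.

On such an interval $\gamma(\tau,\sigma(\tau)+s)$ is a marked family, so by Theorem \ref{marked} the function $k_\tau$ changes there only by shifts. For $\varphi\in C^1(\R)$, the $C^1$ function
$$I(\tau)=\int_\T\varphi\big(\|k_\tau(x+\cdot)-k_0\|_{L^2}^2\big)\,dx$$
is unaffected by such shifts. Thus $I'$ vanishes on a dense set, and $I$ is constant. If some $k_\tau$ were not a shift of $k_0$, the argument of $\varphi$ would have a minimum $d>0$ over $x\in\T$. Taking $\varphi\ge0$ with $\varphi(0)>0$ and $\varphi=0$ on $[d,\infty)$, we would get $I(\tau)=0<I(0)$, a contradiction.

Hence each $\Omega_\tau$ is the image of $\Omega_0$ under an orientation preserving affinity. The area of $\Omega_\tau$ is continuous in $\tau$ and belongs to $\mathcal A(\Omega_0)$, so it is constant by Lemma \ref{sard}. These affinities therefore have determinant one. \qed

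\begin{thebibliography}{9}
\bibitem{AlbTab} Albers, P.; Tabachnikov, S. Introducing symplectic billiards. Adv. Math. 333 (2018), 822--867.
\bibitem{BaBeNa} Baracco, L.; Bernardi, O.; Nardi, A. Higher order terms of Mather's $\beta$-function for symplectic and outer billiards. J. Math. Anal. Appl. 537 (2024), no. 2, Paper No. 128353.
\bibitem{BBN} Baracco, L.; Bernardi, O.; Nardi, A. Area spectral rigidity for axially symmetric symplectic billiard tables. arXiv:2410.12644.
\bibitem{CC} Ching, C.-H.; Chui, C. K. Recapturing a holomorphic function on an annulus from its mean boundary values. Proc. Amer. Math. Soc. 41 (1973), no. 1.
\bibitem{DS} De Simoi, J.; Kaloshin, V.; Wei, Q. Dynamical spectral rigidity among $\mathbb Z_2$-symmetric strictly convex domains close to a circle. Appendix B coauthored with H. Hezari. Ann. of Math. (2) 186 (2017), no. 1, 277--314.
\bibitem{FSV} Fierobe, C.; Sorrentino, A.; Vig, A. Deformational spectral rigidity of axially symmetric symplectic billiards. Nonlinearity 38 (2025), no. 10. arXiv:2410.13777.
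\bibitem{Gal} Gallagher, P. X. The large sieve. Mathematika 14 (1967), 14--20.
\end{thebibliography}

\end{document}
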